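\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbb K}
\newcommand{\bCx}{\mathbb C^\times}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}

\title{Wrapped Floer cohomology of degenerate conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

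\begin{document}

\begin{abstract}
We study the conic bundle $uv=h(w_1,\dots,w_n)$ for an arbitrary Laurent polynomial $h$ with smooth zero locus, allowing any tangencies and singularities along the toric boundary. We show that its degree zero symplectic cohomology is always the ring of functions on the mirror toric Calabi--Yau variety, and that homological mirror symmetry holds in codimension one. The wrapped Floer cohomology of the zero-section is the same ring whenever no face polynomial of $h$ vanishes on the positive orthant. This removes the genericity assumption from a theorem of Chan, Pomerleano and Ueda. Finally, we show that some hypothesis is necessary: for a conic tangent to the three coordinate lines, every Lagrangian section has wrapped Floer cohomology in infinitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns mirror symmetry for the conic bundles
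\begin{equation}
 Y=Y_h=\{(w,u,v)\in(\bCx)^n\times\bC^2\mid uv=h(w)\},\qquad n\ge2,
\end{equation}
when the nonzero Laurent polynomial $h$ is not general. Our only standing assumption is that $Y$ is smooth, which means that $dh\ne0$ along $Z=\{h=0\}\subset(\bCx)^n$. We give $Y$ its Liouville structure as an affine variety, grade it by
$\Omega=d\log w_1\wedge\dots\wedge d\log w_n\wedge d\log u$, and work over $\bC$.

Let $\Delta$ be the Newton polytope of $h$, let $N=\pi_1((\bCx)^n)$, and put $\ell(m)=\max_{\alpha\in\Delta}\langle\alpha,m\rangle$ for $m\in N$. For general $h$, the SYZ mirror of $Y$ is a divisor complement in a toric Calabi--Yau variety whose fan is the cone over a triangulation of $\Delta$ \cite{AAK}. Its ring of functions is
\begin{equation}\label{eq:R}
 R=\bigoplus_{m\in N}z^{\ell(m)}\chi^m\Lambda\ \subset\ \Lambda[z^{-1}][N],
 \qquad \Lambda=\bC[z,(1-z)^{-1}].
\end{equation}
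For $n=2$ and general $h$, Chan, Pomerleano and Ueda \cite{CPU} proved that the wrapped Floer cohomology of the zero-section
\[
 L_0=\{(w,u,v)\in Y\mid w\in\bR_{>0}^n,\ u\in\bR_{>0}\}
\]
is $R$, and that the same is true of $\SH^0(Y)$. They deduced homological mirror symmetry for $h=1+w_1+w_2$ and its finite covers. The case $h=1+w_1+\dots+w_n$ was later treated in \cite{Pom,Gam,ASy}. Fang, Sun and Zhou \cite{FSZ} prove a microlocal version for mirrors of canonical bundles of toric Fano orbifolds. Pomerleano \cite{Pom} proves finiteness theorems, and gives a criterion for a Lagrangian to have wrapped Floer cohomology $\SH^0$, on complements of normal crossing anticanonical divisors.

The conic bundles in these works are nondegenerate in the following sense. The \emph{face polynomials} of $h$ are the sums of its terms over the faces of $\Delta$, including $\Delta$ itself. One calls $h$ \emph{nondegenerate} if each face polynomial vanishes transversally on $(\bCx)^n$. Smoothness of $Y$ is much weaker. For instance, $h=w_n+g(w_1,\dots,w_{n-1})$ is allowed for every $g$, however singular. In general $Y$ is then not a deformation of a nondegenerate conic bundle, and need not have a normal crossing anticanonical compactification.

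Our first result extends the theorem of \cite{CPU} on $L_0$ to every dimension and to arbitrary degenerations away from the closed positive orthant.

\begin{theorem}\label{th:open}
Assume that
\begin{equation}\tag{P}\label{P}
 \text{no face polynomial of $h$ vanishes at a point of $\bR_{>0}^n$.}
\end{equation}
Then $\HW^*(L_0)$ is concentrated in degree $0$ and is isomorphic to $R$ as an $N$-graded algebra.
\end{theorem}

Condition \eqref{P} holds whenever $h$ has positive coefficients. When $h$ is not real, the Liouville form has to be chosen to vanish on $L_0$, as in Section~\ref{sc:HW}. The closed string statement needs no hypothesis.

\begin{theorem}\label{th:closed}
For every smooth $Y$, there is an isomorphism $\SH^0(Y)\cong R$ of $N$-graded algebras. If \eqref{P} holds, then the closed-open map $\SH^0(Y)\to\HW^0(L_0)$ is an isomorphism.
\end{theorem}

Both proofs compare $Y$ with the conic bundle of a Fermat polynomial. Write $D^b\cW(Y)$ for the derived wrapped Fukaya category and $\cW(Y)$ for its split closure. Put
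\[
 S=\bC[a_0,\dots,a_n][(1-z)^{-1}],\qquad z=a_0\cdots a_n,\qquad
 \cD_d=\Perf[\Spec S/G_d],
\]
where $G_d\subset SL_{n+1}(\bC)$ is the group of diagonal matrices of order dividing $d$.

\begin{theorem}\label{th:cat}
Let $Y$ be smooth.
\begin{enumerate}
\item For large $d$, the category $\cW(Y)$ is the split closure of the quotient of $\cD_d$ by finitely many objects supported on $\{z=0\}$.
\item If $m$ lies in the interior of the normal cone of a vertex of $\Delta$ and $f=z^{\ell(m)}\chi^m$, then $\cW(Y)[f^{-1}]\simeq\Perf R[f^{-1}]$.
\end{enumerate}
\end{theorem}

The open sets $\{f\ne0\}$ cover $\Spec R$ outside codimension two. We also determine when the generation theorem of \cite{CPU} holds.

\begin{corollary}\label{cr:gen}
Assume \eqref{P} and $\dim\Delta=n$. Then $L_0$ split-generates $\cW(Y)$ if and only if $\Delta$ is a unimodular simplex.
\end{corollary}

In view of Theorem~\ref{th:closed}, one would expect every smooth $Y$ to contain some Lagrangian section with wrapped Floer cohomology $R$. This is false. Let $T\subset Y$ be the torus $\{|w_1|=|w_2|=\tau,\ |u|=1\}$ for small $\tau$, which represents the class of the SYZ fiber.

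\begin{theorem}\label{th:counter}
Let $h=1+2w_1+2w_2+(w_1-w_2)^2$. If an object $E$ of $D^b\cW(Y)$ has odd intersection number with $T$, then $\HW^*(E,E)$ is nonzero in infinitely many degrees. In particular, there is no object $E$ of $D^b\cW(Y)$ for which $\SH^0(Y)\to\HW^*(E,E)$ is an isomorphism.
\end{theorem}

This polynomial is positive on $\bR_{>0}^2$, so $L_0$ is defined, and \eqref{P} fails only on one edge of $\Delta$. The theorem applies to $L_0$ and to every other section. It also rules out an $R$-linear equivalence $D^b\cW(Y)\simeq D^b\operatorname{coh}X$ for any toric partial resolution $X$ of $\Spec R$, since $\cO_X$ would be an object of the excluded kind.

We do not identify the objects in Theorem~\ref{th:cat}(1) for arbitrary $h$, and we do not characterize the polynomials for which some section is mirror to the structure sheaf. Theorem~\ref{th:counter} resembles the Brauer group obstructions of \cite{KKS}, and suggests that the mirror of a degenerate conic bundle should in general be both singular and twisted.

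\section{Liouville structures}

\subsection{Potentials}

A \emph{potential} on a smooth affine variety is a smooth, exhausting, strictly plurisubharmonic function $\psi$ which is definable in the o-minimal structure $\bR_{\exp}$ \cite{Wil}. This structure contains smooth cutoff functions. The Liouville form is $\lambda=-d\psi\circ J$, and the Liouville vector field is the gradient of $\psi$. The next lemma is a form of Milnor's curve selection argument.

\begin{lemma}\label{lm:tame}
The critical points of all convex combinations of finitely many potentials lie in one compact set.
\end{lemma}

\begin{proof}
Otherwise definable curve selection \cite{DM} gives a definable curve, tending to infinity, each point of which is critical for some convex combination. Along this curve each potential is a definable function tending to $+\infty$, so its derivative is eventually positive. This is a contradiction.
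\end{proof}

Thus large sublevel sets of any two potentials are Liouville homotopic, and they represent the standard Liouville structure. If both Liouville forms vanish on a Lagrangian, so do all the forms in the homotopy.

We will often use the following observation. Let $\psi$ be a potential on $(\bCx)^n\times\bC^2$, and let $c$ exceed its critical values on $Y_h$. For $h'$ close to $h$ in a finite-dimensional space of Laurent polynomials, $Y_{h'}\cap\{\psi\le c\}$ is a Stein domain deforming $Y_h\cap\{\psi\le c\}$. So if $Y_{h'}$ is smooth, it contains a deformation of $Y_h$ as a Stein subdomain.

\subsection{Toric compactifications}\label{sc:toric}

Fix a smooth lattice polytope $\Pi$ with $0$ in its interior, whose outer normal fan $\Sigma$ refines that of $\Delta$. Let $P$ be its toric variety. For a primitive ray generator $\nu$, let $D_\nu$ be the divisor along which $w^\alpha$ has a pole of order $\langle\alpha,\nu\rangle$. Then $h$ is a section of the base-point-free bundle $\mathcal L=\cO(\sum\ell(\nu)D_\nu)$. Its restrictions to torus orbits are the face polynomials, so its zero set $\bar Z$ contains no orbit.

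Put $\varphi=\log\sum_{\beta\in\Pi}|w^\beta|^2$ and $g_0=\log\sum_{\alpha\in\Delta}|w^\alpha|^2$, with sums over lattice points. Let $g$ differ from $g_0$ by a smooth definable function on $P$. For large $K$,
\begin{equation}\label{eq:psi}
 \psi=K\varphi+\log(1+|u|^2)+\log(1+|v|^2e^{-g})
\end{equation}
is a potential on $(\bCx)^n\times\bC^2$, whose K\"ahler form extends to the compactification $\bP^1\times\bP(\cO\oplus\mathcal L)$.

\begin{lemma}\label{lm:nondeg}
Nondegenerate polynomials with Newton polytope $\Delta$ form a nonempty Zariski open set. On this set, the critical points of $\psi|_{Y_h}$ are bounded locally uniformly in $h$.
\end{lemma}

\begin{proof}
Nondegeneracy means that $\bar Z$ is transverse to all orbits, so the first claim is Bertini's theorem. In that case the closure of $Y_h$ is smooth and transverse to the boundary strata. Near the boundary, $\psi=-\sum\kappa_i\log|t_i|^2+(\text{smooth})$, where $\kappa_i>0$ and the $t_i$ are part of a coordinate system on the closure. Hence $|d\psi|\to\infty$, locally uniformly in $h$ (compare \cite[Section 4]{Sei}).
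\end{proof}

\subsection{Wrapped Fukaya categories}

We use the following results on a graded Weinstein domain $X$.
\begin{enumerate}
\item[(W1)] The cocores of the critical handles generate $D^b\cW(X)$ \cite{CDGG,GPS2}. A fiber of $T^*T^{n+1}$ has endomorphism algebra $\bC[\bZ^{n+1}]$ \cite{Abo}.
\item[(W2)] If $X'$ is a regular sublevel set of the Weinstein Morse function, then Viterbo restriction identifies $D^b\cW(X')$ with the quotient of $D^b\cW(X)$ by the cocores of the handles outside $X'$. It sends the other cocores to those of $X'$, and is invariant under deformations of the pair \cite[Section 11.1]{GPS2}, \cite{Syl}.
\item[(W3)] The category $\cW(X)$ is homologically smooth, and the closed-open map $\SH^*(X)\to\HH^*(\cW(X))$ is a ring isomorphism \cite{Gan,CDGG}.
\end{enumerate}
To apply these to Stein domains, we perturb the potential to a Morse function.

Orbits in $Y$ have classes in $N$, which we call \emph{weights}. So do chords between simply connected Lagrangians, once lifts to the $N$-cover are chosen. We call such Lagrangians \emph{graded objects}; cocores are examples. All the maps and functors above preserve weights.

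A quotient functor induces a ring homomorphism on $\HH^0$. For $f\in\HH^0(\mathcal C)$, let $\mathcal C[f^{-1}]$ be the split closure of the quotient by the objects on which $f$ is nilpotent. As a $\mathcal C$-bimodule, it is the colimit of the diagonal under multiplication by $f$. So morphism spaces are localized at $f$, and for smooth $\mathcal C$ we have
\begin{equation}\label{eq:HHloc}
 \HH^0(\mathcal C[f^{-1}])=\HH^0(\mathcal C)[f^{-1}].
\end{equation}

\section{Floer triangles for $L_0$}\label{sc:HW}

Assume \eqref{P} throughout this section. As in \cite{CPU}, we sort Floer triangles by their intersections with $\{u=0\}$ and $\{v=0\}$. We will only count the triangles which miss one of these divisors.

\subsection{An adapted potential}

Condition \eqref{P} says that $\bar Z$ misses the closure $P_{\ge0}$ of $\bR^n_{>0}$ in $P$. Cutting off $\log(|h|^2e^{-g_0})$, we can choose $g$ so that $e^g=|h|^2$ on a neighborhood $\mathcal U$ of $P_{\ge0}$ disjoint from $\bar Z$. Let $X\subset Y$ be the region over $\mathcal U$.

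The open subsets $\bT_u=\{u\ne0\}$ and $\bT_v=\{v\ne0\}$ of $Y$ are algebraic tori containing $X$. For large $K$ they have potentials
\begin{align*}
 \psi_u&=K\varphi+\log(1+|u|^2)+\log(1+|u|^{-2}),\\
 \psi_v&=K\varphi+\log(1+|v|^2e^{-g})+\log(1+|v|^{-2}e^{g}),
\end{align*}
and $\psi=\psi_u=\psi_v$ on $X$. The function $\psi_u$ is toric. In action-angle coordinates $(\eta,\theta)\in\operatorname{Int}Q\times\bR^{n+1}/\bZ^{n+1}$, where $Q$ is a dilate of $\Pi$ times an interval, we have $\lambda=\eta\cdot d\theta$ and $L_0=\{\theta=0\}$. In particular $\lambda|_{L_0}=0$, which is the structure meant in Theorem~\ref{th:open}. For real $h$, Lemma~\ref{lm:tame} shows that one may equally use any potential invariant under complex conjugation.

\subsection{Wrapping inside $X$}

Write $Q=\{l_1\le1,\dots,l_r\le1\}$ with $l_j$ linear, and fix a small $\varepsilon>0$. Choose a smooth probability density $\beta$ supported in $[1-\varepsilon^2,1+\varepsilon^2]$, and set
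\[
 H(\eta)=\int\max\{s_0(1-\varepsilon),\,s_1l_1(\eta),\dots,s_rl_r(\eta)\}\prod_j\beta(s_j)\,ds_j .
\]
This function is smooth, convex and positive. It is homogeneous of degree one outside a compact subset of $\operatorname{Int}Q$. Its gradient at $\eta$ is a nonnegative combination of those $l_j$ with $l_j(\eta)\ge1-2\varepsilon$.

Choose a smooth, strongly convex open body $B$ containing that compact subset, with $\bar B\subset\operatorname{Int}Q$. Choose a positive convex function $H'$ with $|\nabla H'|\le\varepsilon$ which has positive definite Hessian on $B$ and is homogeneous of degree one outside $B$. Put
\[
 G_t=tH+\tfrac{t}{1+t}H',\qquad L_t=\{\theta=\nabla G_t(\eta)\}.
\]
For $s<t$, the gradient of $G_t-G_s$ maps $B$ diffeomorphically onto the interior of a convex body $\Gamma_{s,t}$, and maps the complement of $B$ to its boundary. We only use pairs $s<t$ for which that boundary contains no lattice point. Then $L_s$ and $L_t$ meet transversally in points $x_\gamma$ indexed by $\gamma\in\Gamma_{s,t}\cap(N\oplus\bZ)$. They all have degree $0$ in $\HF^*(L_t,L_s)$, by convexity. As $t\to\infty$, the bodies $\Gamma_{s,t}$ exhaust $\bR^{n+1}$.

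If $x_\gamma$ has action coordinate $\eta$, we associate with it the loop $\tau\mapsto(\eta,\nabla G_\tau(\eta))$, $s\le\tau\le t$, whose class is $\gamma$.

\begin{lemma}\label{lm:wind}
For small $\varepsilon$, every $L_t$ lies in $X$. Along the loop of $x_{(m,i)}$, the functions $u$ and $h$ have winding numbers $i$ and $\ell(m)$.
\end{lemma}

\begin{proof}
Cover $P_{\ge0}$ by finitely many simply connected open sets $V\subset\mathcal U$, each lying in the affine chart of a maximal cone $\sigma_V\in\Sigma$. Let $\alpha_V$ be the vertex of $\Delta$ with $\ell=\langle\alpha_V,\cdot\rangle$ on $\sigma_V$. Then $h/w^{\alpha_V}$ is holomorphic and nowhere zero on $V$.

Fix $\eta\in\operatorname{Int}Q$. For small $\varepsilon$, the facets contributing to $\nabla H(\eta)$ meet in a face, and $\eta$ is $O(\varepsilon)$-close to a point of this face. That point determines $y\in P_{\ge0}$. The $N_\bR$-component of $\nabla H(\eta)$ lies in the cone $\sigma_y$ of the orbit containing $y$, so it generates a subgroup fixing $y$.

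The map $Q\times\bR^{n+1}/\bZ^{n+1}\to P$ is uniformly continuous. Hence the points $(\eta,\nabla G_t(\eta))$, $t\ge0$, project into a neighborhood of $y$ whose size tends to zero with $\varepsilon$, uniformly in $\eta$. So they and $y$ lie in a single $V$, and $\sigma_y\subset\sigma_V$. This proves the first claim.

For $x_{(m,i)}$, the lattice point $m$ is within $\varepsilon$ of the unimodular cone $\sigma_V$, so it lies in $\sigma_V$. The winding number of $h$ is therefore $\langle\alpha_V,m\rangle=\ell(m)$. The claim for $u$ is the definition of $i$.
\end{proof}

Take $c$ larger than the critical values of the three potentials and the values of $\psi_u$ on $\bar B$. The $L_t$ are conical outside $B$. So they define a positive isotopy in the completion of the sublevel set at $c$ in each of $Y$, $\bT_u$ and $\bT_v$. Its speed is bounded below, so it is cofinal \cite[Section 3.4]{GPS1}, and $\HW^*(L_0)=\varinjlim\HF^*(L_t,L_0)$ in all three manifolds.

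\subsection{The product}

Following \cite{CPU}, put $\ell_2(m,m')=\ell(m)+\ell(m')-\ell(m+m')\ge0$.

\begin{proposition}\label{pr:triangles}
The algebra $\HW^*(L_0)$ is concentrated in degree $0$. It is a free module over a central subalgebra $\bC[p^{\pm1}]$ of weight $0$, with one generator $x_m$ of each weight $m$, and
\[
 x_mx_{m'}=P_{m,m'}(p)\,x_{m+m'},
\]
where $P_{m,m'}$ is a polynomial of degree exactly $\ell_2(m,m')$ with constant term $1$.
\end{proposition}

\begin{proof}
Use domain-dependent almost complex structures which are standard on the sublevel sets at $c$, except near the intersection points. This suffices for regularity. By the integrated maximum principle \cite[Lemma 7.2]{AS}, triangles stay in these sublevel sets.

A triangle in $Y$ which misses $\{u=0\}$ is also a triangle in $\bT_u$, and lies in $\{\psi_u\le c\}$ by the ordinary maximum principle. The converse holds for the same reason. Hence triangles in $Y$ missing $\{u=0\}$ have the same signed count as triangles in $\bT_u$. The same is true for $v$.

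Consider a triangle in $Y$ with inputs $x_{(m,i)}$, $x_{(m',i')}$ and output $x_{(m'',i'')}$. Then $m''=m+m'$. The $L_t$ are simply connected and lie in $X$. So the winding number of $u$ or $h$ along the boundary is the sum of those along the input loops minus that along the output loop. By Lemma~\ref{lm:wind}, $u$ has $j=i+i'-i''$ zeros on the triangle and $v$ has $\ell_2(m,m')-j$ zeros. Both functions are holomorphic near their zeros, so
\[
 0\le j\le\ell_2(m,m').
\]
The terms with $j=0$ compute the product in $\bT_u$, and those with $j=\ell_2(m,m')$ compute the product in $\bT_v$.

If $m=0$ or $m'=0$, the three products coincide. The continuation element of a short isotopy is the point $x_{(0,0)}$, and the continuation maps are compositions of products with such elements. So they too coincide in the three manifolds.

In $\bT_u$, the Lagrangian $L_0$ is a cotangent fiber. By (W1), all three wrapped Floer groups therefore have a basis $x_\gamma$, $\gamma\in N\oplus\bZ$, and we may normalize it so that the terms with $j=0$ give the group algebra. Set $p=x_{(0,-1)}$ and $x_m=x_{(m,0)}$. It remains to show that the product $x_mx_{m'}$ is nonzero in $\bT_v$.

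The torus $\bT_v$ is deformation equivalent to $T^*T^{n+1}$. Since $L_0$ is simply connected, it corresponds to a $\bZ^{n+1}$-graded complex over $\bC[\bZ^{n+1}]$, hence to a sum of shifted free modules. The generator $x_{(m,i)}$ has class $(m,\ell(m)-i)$ in $\pi_1(\bT_v)$, so there is exactly one generator in each class. Thus the sum has a single term, and the wrapped Floer algebra is the domain $\bC[\bZ^{n+1}]$.
\end{proof}

\section{Quotients of McKay categories}

\subsection{The standard simplex}

Let $\Delta_0$ be the standard simplex. Its outer normals are $\nu_0=(1,\dots,1)$ and $\nu_j=-e_j$. The following is known \cite{CPU,Pom,Gam,ASy}. We include a proof because we need to keep track of weights.

\begin{proposition}\label{pr:pants}
For $h=1+w_1+\dots+w_n$, the Lagrangian $L_0$ generates $D^b\cW(Y)$, and $\HW^*(L_0)\cong S$ with $a_j$ of weight $\nu_j$.
\end{proposition}

\begin{proof}
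Put $a_j=x_{\nu_j}$ in Proposition~\ref{pr:triangles}. Any $n$ of the $\nu_j$ span a cone on which $\ell$ is linear. So the $a_j$ commute, and the $x_m$ are the monomials omitting at least one variable. Moreover $a_0\cdots a_n=1-cp$ with $c\ne0$. This gives the algebra.

For generation, use the potential
\[
 \psi'=\sum_j\Bigl(|w_j|-\tfrac1n\log|w_j|\Bigr)+\tfrac12(|u|^2+|v|^2).
\]
At a critical point, $d\psi'=\operatorname{Re}\bigl(\kappa\,d(uv-h)\bigr)$ for some $\kappa\in\bC$. That is,
\[
 \bar u=\kappa v,\qquad \bar v=\kappa u,\qquad \kappa w_j=\tfrac1n-|w_j|.
\]
If $u=v=0$, then some $|w_j|\ge1/n$, so $|\kappa|<1$. The Hessian is then positive in the $(u,v)$-directions, and a small perturbation produces only critical points of index at most $n-1$.

Otherwise $|\kappa|=1$ and $\kappa w_j=1/(2n)$. Then $|u|^2=\kappa h=\kappa+\frac12$, which forces $\kappa=1$. We obtain one circle of critical points, parametrized by $\arg u$. Near it,
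\[
 \psi'=\sum_j\Bigl(|w_j|-\tfrac1n\log|w_j|\Bigr)+|h|\cosh\log|u/v|,
\]
so it is Morse--Bott of index $n$, with negative directions $\arg w_j$. Add a small cutoff multiple of $\cos\arg u$, invariant under conjugation. The result has exactly one critical point of index $n+1$, and this is the only critical point on $L_0$. Since $L_0$ is invariant under the gradient flow, it is the cocore. Now apply (W1).
\end{proof}

Let $h_0=1+\epsilon(w_1+\dots+w_n)$ with $\epsilon>0$ small, and let $\psi^{(1)}$ be a potential \eqref{eq:psi} for $\Delta_0$ which is symmetric in the $w_j$. The constant polynomial $1$ has conic bundle $(\bCx)^{n+1}$. So a suitable sublevel set of $\psi^{(1)}$ in $Y_{h_0}$ is a deformation of $D^*T^{n+1}$.

\begin{lemma}\label{lm:chart}
Under $\cW(Y_{h_0})\simeq\Perf S$, Viterbo restriction to this subdomain is the inversion of $a_1\cdots a_n$.
\end{lemma}

\begin{proof}
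By (W2), the kernel is generated by graded objects. By \cite{Nee,TT}, the functor is therefore restriction to an open set $U\subset\Spec S$ whose complement has a homogeneous ideal. We have $\Perf U\simeq\Perf\bC[\bZ^{n+1}]$, and taking $\HH^0$ gives $\cO(U)\cong\bC[\bZ^{n+1}]$. The open immersion $U\to\Spec\cO(U)$ is onto, because every point of the target is the support of an object.

Thus $U$ is an $(n+1)$-dimensional torus. Counting units, we see that it is obtained by inverting exactly $n$ homogeneous primes of $S$. Up to units, such primes are the $a_j$ and linear polynomials in $z$. Since $\cO(U)$ has units of every weight, we must invert $n$ of the $a_j$.

The weights in which $\HH^0(\cW(Y_{h_0}))\to\cO(U)$ is bijective form the cone on the corresponding $\nu_j$. This cone is invariant under permutations of the $w_j$. As $n\ge2$, it is spanned by $\nu_1,\dots,\nu_n$.
\end{proof}

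\subsection{Arbitrary polynomials}

The map $w_j\mapsto w_j^d$ makes the conic bundle of the Fermat polynomial $1+\epsilon\sum w_j^d$ a finite cover of $Y_{h_0}$. Pull back the Weinstein structure. The lifts of $L_0$ then generate, and their endomorphism algebra is the crossed product of $S$ with $G_d$. So the wrapped category of the cover is $\cD_d$, as in \cite{CPU}, where now $a_j$ has weight $\nu_j/d$.

Put $R_d=S^{G_d}$ and $f=(a_1\cdots a_n)^d$. The group acts freely on $\{f\ne0\}$, and
\begin{equation}\label{eq:chart}
 R_d[f^{-1}]=\Lambda[N],\qquad \cD_d[f^{-1}]=\Perf\Lambda[N],
\end{equation}
where $\chi^m=\prod_{j\ge1}a_j^{-dm_j}$. The inclusion $R_d\subset\Lambda[N]$ is bijective in the weights with all $m_j\le0$.

The cocores in the cover are the lifts of those in $Y_{h_0}$, and every object of $\cD_d$ is a summand of one induced from $\Perf S$. So Lemma~\ref{lm:chart} shows that restriction to the torus subdomain of the cover is the inversion of $f$.

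\begin{proposition}\label{pr:fermat}
For each $d$ there are a potential $\psi$ on $(\bCx)^n\times\bC^2$, a level $c_0$, and an open ball $\mathcal B$ around $1$ in the space of polynomials of degree at most $d$, with the following properties.
\begin{enumerate}
\item For $h\in\mathcal B$, the domain $Y_h\cap\{\psi\le c_0\}$ is a deformation of $D^*T^{n+1}$.
\item For nondegenerate $h\in\mathcal B$ with Newton polytope $d\Delta_0$, there is a weight-preserving equivalence $\cW(Y_h)\simeq\cD_d$, under which restriction to this domain is the inversion of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be a potential \eqref{eq:psi} for $d\Delta_0$. Choose $c_0$ above the critical values, on the conic bundle of $1$, of all convex combinations of $\psi$ and the pullback of $\psi^{(1)}$. Take $\mathcal B$ so small that $c_0$ remains a regular value of all of them. This gives (1).

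Part (2) holds for the Fermat polynomial, by Lemma~\ref{lm:tame} and the discussion above. The nondegenerate members of $\mathcal B$ form a connected set, so Lemma~\ref{lm:nondeg} and (W2) give (2) for all of them.
\end{proof}

Now let $Y_h$ be any smooth conic bundle, and let $\sigma$ be a maximal cone of $\Sigma$. Let $\alpha$ be the vertex of $\Delta$ with $\ell=\langle\alpha,\cdot\rangle$ on $\sigma$, and let $c_\alpha$ be its coefficient in $h$. Choose monomial coordinates in which $\sigma$ is the negative orthant. Then $\Delta-\alpha\subset d\Delta_0$ for large $d$, and
\begin{equation}\label{eq:rescale}
 \frac{h(\tau w)}{c_\alpha(\tau w)^\alpha}\in\mathcal B
\end{equation}
for small $\tau>0$. Replacing $h$ by this polynomial changes $Y_h$ by an automorphism of $(\bCx)^n\times\bC^2$.

Approximate \eqref{eq:rescale} by a nondegenerate polynomial with Newton polytope $d\Delta_0$. Its conic bundle contains deformations of $Y_h$ and $D^*T^{n+1}$ as nested sublevel sets. By (W2) we obtain weight-preserving quotient functors, up to split closure,
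\begin{equation}\label{eq:quot}
 \cD_d\longrightarrow\cW(Y_h)\longrightarrow\cD_d[f^{-1}].
\end{equation}
The kernel of the first is generated by finitely many cocores on which $f$ is nilpotent. Since $f$ divides $z^d$, this proves Theorem~\ref{th:cat}(1). It also gives a map $R_d\to\SH^0(Y_h)$, and by (W3) and \eqref{eq:HHloc},
\begin{equation}\label{eq:loc}
 \cW(Y_h)[f^{-1}]=\Perf\Lambda[N],\qquad \SH^0(Y_h)[f^{-1}]=\Lambda[N].
\end{equation}

The zero-section of the last domain is homologous to the torus $T=\{|w_j|=\tau,\ |u|=1\}$. The rank of an object in $\Perf\Lambda[N]$ is, up to sign, the Euler characteristic of its Floer cohomology with the zero-section, since both generate $\Hom(K_0,\bZ)\cong\bZ$. So the rank is, up to sign, the intersection number with $T$.

\subsection{The ring of $L_0$}

For a subadditive function $k\colon N\to\bZ$ with $k(0)=0$, let $R(k)$ be the ring \eqref{eq:R} with $k$ in place of $\ell$. The codimension of $R(k)_mR(k)_{m'}$ in $R(k)_{m+m'}$ is $k(m)+k(m')-k(m+m')$. It follows that $R(k)\cong R$ as graded algebras if and only if $k-\ell$ is additive.

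\begin{proof}[Proof of Theorem~\ref{th:open}]
Let $A=\HW^*(L_0)$ and $\Lambda'=\Lambda[z^{-1}]$. By \eqref{eq:loc}, the image of $L_0$ in $\cW(Y)[z^{-1}]$ is a graded object of $\Perf\Lambda'[N]$. It therefore has the form $E_0\otimes\bC[N]$ for a perfect complex $E_0$ over the principal ideal domain $\Lambda'$.

Since $L_0\cdot T=\pm1$, the complex $E_0$ has a shifted free summand. Its endomorphism algebra $A_0[z^{-1}]$ is a localization of $\bC[p^{\pm1}]$, so $E_0$ is indecomposable. Hence $E_0$ is a shift of $\Lambda'$, and the closed-open map identifies $A[z^{-1}]$ with $\Lambda'[N]$.

As $1-z$ is a unit of $A_0$, we have $z=1-cp^j$. The equality $A_0[z^{-1}]=\Lambda'$ forces $j=\pm1$, so $A_0=\Lambda$. Each $x_m$ generates $\Lambda'\chi^m$, so $A=R(k_A)$ for some function $k_A$.

Moreover $P_{m,m'}$ is a unit of $\Lambda'$ and does not vanish at $p=0$. Its only possible root is therefore the root of $z$. By Proposition~\ref{pr:triangles}, that root has multiplicity $\ell_2(m,m')$. Thus $k_A-\ell$ is additive, and $A\cong R$.
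\end{proof}

\section{Symplectic cohomology}

\subsection{The spectral sequence}

We recall \cite[Theorem 1.1]{GP}. Let $Y=\bar Y\setminus\bigcup D_i$ be a simple normal crossing compactification with an ample divisor $\sum\kappa_iD_i$, $\kappa_i>0$. There is a multiplicative spectral sequence converging to $\SH^*(Y)$, compatible with weights, with
\[
 E_1=\bigoplus_{\mathbf v\ge0}H^*(S_{\mathbf v})\,t^{\mathbf v}.
\]
Here $S_{\mathbf v}$ is the normal torus bundle of the open stratum indexed by the support of $\mathbf v$. Products are given by restriction and cup product. The symbol $t^{\mathbf v}$ has degree $2\sum(1-o_i)v_i$, where $o_i$ is the order of the pole of $\Omega$ along $D_i$. It has \emph{level} $\sum\kappa_iv_i$ in the increasing filtration, and differentials strictly lower the level.

Choose a projective log resolution $\tilde P$ of $(P,\partial P+\bar Z)$ which is an isomorphism over the simple normal crossing locus \cite{Sza}. The closure $\tilde Z$ of $Z$ is smooth and transverse to the boundary strata. Let $\bar Y$ be the blow-up of $\tilde P\times\bP^1$ along $\tilde Z\times0$. The complement of $Y$ consists of the strict transforms $D_0$, $D_\infty$ of $\tilde P\times0$, $\tilde P\times\infty$, together with the preimage of $\partial\tilde P$. It has simple normal crossings. It supports an ample divisor with positive coefficients, since $\partial\tilde P$ does and $D_0+D_\infty$ is ample over $\tilde P$.

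The form $\Omega$ has simple poles along $D_0$, $D_\infty$ and the toric divisors. Every exceptional divisor of $\tilde P\to P$ has its center in $\bar Z$, which contains no toric stratum. Since the log canonical centers of $(P,\partial P)$ are its strata \cite[Section 2.3]{KM}, $\Omega$ has no pole along these divisors. For the same reason, the intersections of the strict transforms of toric divisors are just the strict transforms of the toric strata. Hence $E_1$ vanishes in negative degrees, and
\begin{equation}\label{eq:gr}
 \operatorname{gr}\SH^0(Y)\subset E_1^0=SR(\Sigma)\otimes\bC[t_0,t_\infty]/(t_0t_\infty).
\end{equation}
Here the Stanley--Reisner ring $SR(\Sigma)$ has one basis element $t^m$ of each weight $m$, and $t_0$, $t_\infty$ have weight $0$.

\begin{lemma}\label{lm:free}
For every smooth $Y$, the map $\SH^0(Y)\to\Lambda[N]$ of \eqref{eq:loc} is injective, with image $R(k)$ for some $k$.
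\end{lemma}

\begin{proof}
The element $1-z$ is a nonconstant unit of weight $0$. The leading terms of it and its inverse have positive level, so their product is zero. By \eqref{eq:gr}, up to scalars, one is a positive power of $t_0$ and the other a positive power of $t_\infty$.

No nonzero element of $E_1^0$ is killed by powers of both $t_0$ and $t_\infty$. Comparing leading terms, no nonzero element of $\SH^0(Y)$ is killed by powers of both $z=1-(1-z)$ and $1-(1-z)^{-1}$. These two elements differ by a unit. So $\SH^0(Y)$ has no $z$-torsion, and hence no $f$-torsion.

The image in weight $m$ is a $\Lambda$-submodule of $\Lambda\chi^m$. It contains the weight $m$ part of $R_d$, which is $z^j\Lambda\chi^m$ for some $j$. So it has the stated form.
\end{proof}

\subsection{Nondegenerate polynomials}

\begin{lemma}\label{lm:gen}
If $h$ is nondegenerate, then $\SH^0(Y)\cong R$.
\end{lemma}

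\begin{proof}
Take $\tilde P=P$, and translate $\Delta$ so that it contains $0$. We first show that
\begin{equation}\label{eq:width}
 k(m)+k(-m)\le\ell(m)+\ell(-m).
\end{equation}
The left side is an invariant of the graded algebra, so we are free to choose the ample divisor.

Let $D_\Delta$ be the pullback of $\sum\ell(\nu)D_\nu$, and let $F$ be the strict transform of $\bar Z\times\bP^1$. Then $\operatorname{div}v=F+D_\infty-D_0-D_\Delta$, and $F+D_\infty$ is disjoint from $D_0$. So $v$ and the monomials $w^\alpha$, $\alpha\in\Delta$, generate $\cO(D_0+D_\Delta)$. For any $\kappa>0$, the divisor $D_0+D_\Delta+\kappa D_\infty$ is therefore nef. After adding a small multiple of an ample boundary divisor and rescaling, we may assume that the levels of $t^m$, $t_0$, $t_\infty$ are arbitrarily close to $\ell(m)$, $1$, $\kappa$.

The class $t^m$ has the lowest level in weight $m$, so it survives. (Cocycles are found in this way in \cite{Pas,CPU}.) Let $\vartheta_m\in\SH^0(Y)$ have leading term $t^m$. The product $\vartheta_m\vartheta_{-m}$ is a nonzero Laurent polynomial in $1-z$, divisible by $z^{k(m)+k(-m)}$. Its level is at most the sum of the levels of $t^m$ and $t^{-m}$.

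By the proof of Lemma~\ref{lm:free}, the powers of $1-z$ have linearly independent leading terms. In one direction each step raises the level by at least that of $t_0$, and in the other by at least that of $t_\infty$. So the highest and lowest exponents in our Laurent polynomial differ by at most $(\ell(m)+\ell(-m))(1+1/\kappa)$, up to an arbitrarily small error. Letting $\kappa\to\infty$ gives \eqref{eq:width}.

By Lemma~\ref{lm:nondeg}, we may assume that $h$ has positive coefficients. The proof of Theorem~\ref{th:open} identifies the closed-open map with an inclusion $R(k)\subset R(k_A)$, so $k\ge k_A$. Since $k_A-\ell$ is additive, \eqref{eq:width} forces $k=k_A$.
\end{proof}

\subsection{Degenerate polynomials}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
For each maximal cone $\sigma\in\Sigma$, let $\psi_\sigma$ be the pullback of the potential of Proposition~\ref{pr:fermat} by the coordinate change \eqref{eq:rescale}. Choose $c_1>c_0$ above the critical values on $Y_h$ of all convex combinations of the $\psi_\sigma$. Choose a nondegenerate $h'$ with Newton polytope $\Delta$, so close to $h$ that $c_1$ stays regular for these combinations and that $h'$ satisfies \eqref{eq:rescale} for each $\sigma$.

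By Lemma~\ref{lm:tame}, the pairs $(Y_{h'},Y_{h'}\cap\{\psi_\sigma\le c_1\})$ are all deformation equivalent. So they define a single graded homomorphism
\[
 \rho\colon\SH^0(Y_{h'})\to\SH^0(Y_h).
\]
Fix $\sigma$, and approximate the rescaling of $h'$ by a nondegenerate polynomial with Newton polytope $d\Delta_0$. The resulting four nested domains give a factorization
\[
 R_d\longrightarrow\SH^0(Y_{h'})\xrightarrow{\ \rho\ }\SH^0(Y_h)\longrightarrow\Lambda[N].
\]
All these maps are injective by Lemma~\ref{lm:free}, and their composite is bijective in the weights $m\in\sigma$. So $\rho$ is bijective in these weights. The cones cover $N$, so $\rho$ is an isomorphism, and $\SH^0(Y_h)\cong R$ by Lemma~\ref{lm:gen}.

If \eqref{P} holds, the closed-open map is an inclusion $R(k)\subset R(k_A)$. Now $k-k_A$ is both additive and nonnegative, hence zero.
\end{proof}

The argument also shows that $f\in R_d$ maps to a generator of $R_m$ for some $m$ in the interior of $\sigma$. The open set where such a generator is invertible depends only on the vertex $\alpha$. So \eqref{eq:loc} gives Theorem~\ref{th:cat}(2).

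\begin{proof}[Proof of Corollary~\ref{cr:gen}]
If $L_0$ split-generates, then $R$ is homologically smooth by (W3). So the torus-fixed point of $\Spec R$ is regular, and $\Delta$ is a unimodular simplex. Conversely, for such $\Delta$ we have $\cW(Y)\simeq\Perf S$ by Proposition~\ref{pr:pants}. The object $L_0$ has full support by Theorem~\ref{th:closed}, so it split-generates by \cite{Nee}.
\end{proof}

\section{A conic tangent to three lines}

We now prove Theorem~\ref{th:counter}. After changing the signs of $w_1$ and $w_2$, its polynomial becomes the member $t=1$ of the family
\[
 h_t=1+w_1^2+w_2^2-2t(w_1+w_2+w_1w_2).
\]
Write $Y_t$ for the conic bundle. The conic $\bar Z_1\subset\bP^2$ is smooth, and is tangent to the coordinate lines at $[1:1:0]$ and its permutations. For $t>1$ close to $1$, the polynomial $h_t$ is nondegenerate. So $\cW(Y_t)\simeq\cD_2$ by Proposition~\ref{pr:fermat}.

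\subsection{The vanishing cocores}

\begin{lemma}\label{lm:caps}
The category $D^b\cW(Y_1)$ is the quotient of $D^b\cW(Y_t)$ by three mutually orthogonal graded objects $C_0,C_1,C_2$. The algebra $B_e=\HW^*(C_e,C_e)$ lives in the weights $j\nu_e$ with $j\ge0$. It is $\bC$ for $j=0$. For each $j>0$ it has dimension two, in degrees which differ by two.
\end{lemma}

\begin{proof}
Regard $u$ and $v$ as sections of $\cO(1)$. Put $s=1+|w_1|^2+|w_2|^2$ and $\varphi=\log s-\frac13\log|w_1w_2|^2$. For large $K$, use the potential
\[
 \psi=K\varphi+\log(1+|u|^2/s)+\log(1+|v|^2/s).
\]
It is invariant under permutations of the homogeneous coordinates, and under the involution $\iota(w,u,v)=(\bar w,-\bar v,-\bar u)$.

\emph{Step 1: the critical points.}
A critical point not lying over $Z_t$ has $|u|=|v|$, and projects to a critical point of $K\varphi+2\log(1+|h_t|/s)$. The second term is Lipschitz on $\bP^2$, uniformly in $t$, while $|d\varphi|\to\infty$ at the boundary. So these points stay in a fixed compact set.

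The remaining critical points are those of $\varphi|_{Z_t}$, with $u=v=0$. Near $(1,0)$ the conic is a graph $w_2=y_t(w_1)$, with $y_1(1)=y_1'(1)=0$ and $y_1''(1)\ne0$. On it, $\varphi=-\frac13\log|y_t|^2+(\text{smooth})$. The critical point equation is thus $y_t'=y_t\,b$ for a smooth function $b$ of $(w_1,t)$. By the implicit function theorem it has exactly one solution near $w_1=1$, which tends to $1$ as $t\to1$.

At this solution $|y_t''/y_t|\to\infty$, so it is a nondegenerate saddle on $Z_t$. In the $(u,v)$-directions the Hessian is $(|u|^2+|v|^2)/s-\operatorname{Re}(\kappa uv)$, with Lagrange multiplier $\kappa\to\infty$, so it has index two. Hence $Y_t$ is obtained from a deformation of $Y_1$ by attaching at most three handles, each of index three.

The fixed locus of $\iota$ is $\{w\in\bR^2,\ v=-\bar u,\ h_t=-|u|^2\}$. For $t>1$ it has a component $C_2\cong\bR^3$ lying over the small region near $(1,0)$ where $w_2<0$ and $h_t\le0$. This component is closed in $Y_t$ and invariant under the gradient flow. So it contains the critical point just found, and is its cocore. Define $C_0$ and $C_1$ by symmetry. The first claim follows from (W2).

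\emph{Step 2: the chords.}
Fix $t$. The K\"ahler form extends to the closure of $Y_t$ in the $\bP^1\times\bP^1$-bundle over $\bP^2$. The closure of $C_2$ meets the boundary transversally, in a $2$-sphere contained in the single smooth divisor $D=\{w_2=0\}$.

The symplectic neighborhood theorem gives a Hamiltonian circle action near this sphere which fixes $D$ and rotates its normal bundle. Its moment map $\mu$ is a positive multiple of $|w_2|^2$ to leading order, and $\arg w_2$ is strictly monotone along small orbits. Since $\psi=-\frac K3\log|w_2|^2+(\text{smooth})$, the function $\mu$ strictly decreases along the Liouville flow near $D$.

For small $\delta>0$, a circle-invariant neighborhood of $C_2\cap\{\mu=\delta\}$ in $\{\mu=\delta\}$ therefore embeds in the contact boundary at infinity. The three such neighborhoods have disjoint images. Choose a contact form which agrees with the restriction of $\lambda$ on slightly smaller ones.

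There the Reeb orbits are the circle orbits, and their period is constant by Stokes' theorem. As $\arg w_2$ is constant on $C_2$, each orbit meets $C_2$ at most once. So there are no chords between different $C_e$. The chords of $C_e$ form one clean $S^2$-family in each weight $j\nu_e$ with $j>0$. Perturbing each family by a perfect Morse function gives two generators whose degrees differ by two \cite{Poz}. The differential preserves weights, so it vanishes.
\end{proof}

Let $\vartheta_e=a_e^2\in R_2$, which has weight $\nu_e$. For $e'\ne e$, the element $\vartheta_{e'}$ acts by zero on $C_e$, because $B_e$ has no part of that weight. So $C_e$ is supported on the $a_e$-axis. For $E\in\cD_2$, it follows that $\Hom^*(E,C_e)$ and $\Hom^*(C_e,E)$ are finitely generated over $\bC[\vartheta_e]$.

\subsection{A parity relation}

\begin{lemma}\label{lm:parity}
Let $E\in D^b\cW(Y_t)$ have odd rank. Then for some $e$, both $\Hom^*(E,C_e)$ and $\Hom^*(C_e,E)$ have odd Euler characteristic over the field $\bC(\vartheta_e)$.
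\end{lemma}

\begin{proof}
Graded objects of $\cD_2$ are $\frac12N$-graded perfect complexes of $S$-modules, and their Grothendieck group is $\bZ[\frac12N]$. Let $s_e\in\bZ[\frac12N]$ correspond to $\nu_e/2$. Put $q_e=s_e^2$ and $\delta=\prod(1-s_e)$, and let a bar denote $m\mapsto-m$. Since $s_0s_1s_2=1$, we have $\bar\delta=-\delta$. So
\[
 \langle\xi,\zeta\rangle=\frac14\sum_{g\in G_2}g\bigl(\bar\xi\zeta/\delta\bigr)
\]
is a skew-Hermitian form with values in the fraction field of $\bZ[N]$.

A finitely generated graded $S$-module supported on an axis is filtered by copies of the structure sheaves of that axis and of the origin. By their Koszul resolutions, its Hilbert series is its class divided by $\delta$. Hence, when one argument is some $C_e$, the form is the Hilbert series of $\Hom^*$, with signs given by the degree.

In particular $\langle C_e,C_{e'}\rangle=0$ for $e\ne e'$. Also $(1-q_e)\langle C_e,C_e\rangle$ is a polynomial in $q_e$ with constant term $1$. Skew symmetry then forces
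\[
 \langle C_e,C_e\rangle=\frac{1+q_e}{1-q_e}.
\]

The object $E$ is a twisted complex on the four lifts of $L_0$. Let $\xi$ be the corresponding integral combination of $1,s_0,s_1,s_2$, so that $r=\xi(1)$ is its rank. Put
\[
 b_e=(1-q_e)\langle\xi,C_e\rangle\in\bZ[N].
\]
By additivity and skew symmetry, both Euler characteristics in the lemma equal $b_e(1)$. We will show that $b_0(1)+b_1(1)+b_2(1)\equiv r\pmod2$.

In the $\bZ[N]$-basis $1,s_0,s_1,s_2$, the Gram determinant is
$\prod_g g(\delta)^{-1}=\prod_e(1-q_e)^{-2}$.
Let $F\in\bZ[N]$ be the determinant of $(\xi,C_0,C_1,C_2)$ in this basis. Computing the Gram determinant of these four classes in two ways gives
\begin{equation}\label{eq:gram}
 F\bar F=\Theta\prod_e(1+q_e)-\sum_eq_e\,b_e\bar b_e\prod_{e'\ne e}(1-q_{e'}^2),
\end{equation}
where $\Theta=\langle\xi,\xi\rangle\prod_e(1-q_e)$. Now $\Theta$ is the $G_2$-average of $\bar\xi\xi\prod(1+s_e)$. So it lies in $\bZ[N]$, and $\Theta(1)=2r^2$. Hence $F(1)=\pm4r$.

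On the curve $q_e=-1$, write the other two variables as $x$ and $-1/x$. There \eqref{eq:gram} reads
\[
 F\bar F=b_e\bar b_e(1-x^2)(1-x^{-2}).
\]
So $F$ restricts to $(1-x^2)F_e(x)$, with $F_e(1)\equiv b_e(1)\pmod2$. In particular, $F$ vanishes at the three characters of $N$ of order two. Therefore
\[
 F=\pm r(1+q_1)(1+q_2)+(1-q_1^2)A_1+(1-q_2^2)A_2
\]
for some $A_1,A_2\in\bZ[N]$. Restricting to the three curves gives, modulo $2$,
\[
 F_1(1)\equiv A_2(1),\qquad F_2(1)\equiv A_1(1),\qquad F_0(1)\equiv r+A_1(1)+A_2(1).
\]
The sum is $r$, as required.
\end{proof}

\subsection{Unbounded Floer cohomology}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Lift $E$ to $\tilde E\in D^b\cW(Y_t)$. The $C_e$ are disjoint from $T$, so $\tilde E$ has the same intersection number with $T$ as $E$, and hence has odd rank. Choose $e$ as in Lemma~\ref{lm:parity}, and tensor all morphism complexes over $\bC[\vartheta_e]$ with $\bK=\bC(\vartheta_e)$. This kills the other two cocores.

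Write $B$, $M$, $M'$ for the resulting complexes $\hom(C_e,C_e)$, $\hom(C_e,\tilde E)$, $\hom(\tilde E,C_e)$. The formula for morphisms in a quotient category gives an exact triangle
\[
 M\otimes_B^{\mathbf L}M'\longrightarrow\hom(\tilde E,\tilde E)\otimes\bK\longrightarrow\hom_{\cW(Y_1)}(E,E)\otimes\bK.
\]
The middle term has bounded cohomology, because $\tilde E$ is a perfect complex. It suffices to show that the first term does not.

By Lemma~\ref{lm:caps}, $H^*(B)=\bK[\zeta]/(\zeta^2)$ with $|\zeta|=\pm2$, and $B$ is formal for degree reasons. On a minimal model of a finite-dimensional $B$-module, the operations involving $\zeta$ all move the degree in the same direction. So every such module is an iterated extension of shifts of $\bK$.

The derived endomorphism algebra of $\bK$ is free on one generator $y$. Perfect modules over $\bK[y]$ are sums of shifts of $\bK[y]$ and $\bK[y]/(y^j)$. Thus every finite-dimensional $B$-module is a sum of shifts of $\bK$ and of cones of maps between two such shifts. These cones have even Euler characteristic. Hence $M$ and $M'$ each have a shift of $\bK$ as a direct summand.

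It follows that $M\otimes_B^{\mathbf L}M'$ contains a shift of $\bK\otimes_B^{\mathbf L}\bK$ as a summand. The latter has cohomology in the degrees $j(|\zeta|-1)$ for all $j\ge0$. This proves the first assertion.

Finally, suppose that $\SH^0(Y)\to\HW^*(E,E)$ is an isomorphism. By \eqref{eq:loc}, the generic fiber of $E$ is then one-dimensional. So $E\cdot T=\pm1$, contradicting the first assertion.
\end{proof}

\end{document}
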